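# Nearly-perfect covering codes beyond radius one: a self-contained proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sac Himelfarb and Schwartz classified the binary nearly-perfect covering codes of covering radius 2 and 3, and proved that there are finitely many for each radius $R\ge3$. Their proof uses computer solutions of two elliptic and three Thue–Mahler equations, and a theorem based on linear forms in logarithms. We prove the same results without these tools. The main new ingredient is a congruence modulo $R+2$ for the parity-extended code. It also classifies the codes of length $n\equiv-2\pmod{R+1}$ for every $R\ge 2$.

## 1. Introduction

Let $C\subseteq\mathbb F_2^n$ have $M$ words, minimum distance $d$ and covering radius $R$. Put
$$V_j=\sum_{i=0}^j\binom ni,\qquad N=n+1,\qquad \delta=\lceil d/2\rceil,$$
and write $N=a(R+1)-b$ with $0\le b\le R$. Following [1], $C$ is a *nearly-perfect covering code* if it is not perfect and
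$$M\left(V_R-\frac{b}{N+b-R-\delta}\binom nR\right)=2^n. \tag{1}$$
This is equality in the bound of van Wee [2], as simplified by Struik [3] and refined in [1]. Two codes are *equivalent* if they differ by a translation and a permutation of coordinates. Define
$$A_R=\{0^{2R},1^{2R}\},\qquad A_R'=\{0^{2R},1^{2R-1}0\},$$
$$E=\{000000,000111,111000,111111\},\qquad E'=\{000000,000111,111001,111110\}.$$

**Theorem** (Sac Himelfarb and Schwartz [1]).

(a) *Up to equivalence, the nearly-perfect covering codes with $R=2$ are $A_2$, $A_2'$, $E$ and $E'$.*

(b) *Up to equivalence, those with $R=3$ are $A_3$ and $A_3'$.*

(c) *For each $R\ge3$ there are only finitely many nearly-perfect covering codes.*

**Previous work.** Radius one was treated by Boruchovsky, Etzion and Roth [4]. The only proof of the Theorem that I know is that of [1], which treats (1) as a Diophantine equation. Part (a) there uses the Ramanujan–Nagell theorem [5] and the integral points of two elliptic curves, found with SageMath. Part (b) uses three Thue–Mahler equations, solved with Magma. Part (c) uses bounds for $S$-parts of polynomial values [6, 7], which rest on linear forms in logarithms.

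**What is new.** We use more of the geometry of the code, so that much less arithmetic is needed.

- After a parity bit is added, the equality conditions become short and yield a congruence modulo $R+2$ (Section 2).
- This congruence and four edge counts settle $b=1$ for all $R\ge2$ at once (Section 3). This replaces both elliptic curves and one Thue–Mahler equation. For $R\ge4$ the result itself is new.
- The other two Thue–Mahler equations are replaced by a parity check and an argument modulo 5 (Section 5).

Two arithmetic steps are classical, and both are proved here in full. Lemma 4 is a shortened form of Nagell's argument [5]. Lemma 5, which replaces linear forms in logarithms, is a special case of a theorem of Siegel [9]. We prove it by Thue's pigeonhole method [8], used 2-adically as by Mahler [10]. It gives (c) as stated in [1], although, unlike the method used there, it yields no computable bound on $n$.

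Beyond this we assume only textbook facts, such as quadratic reciprocity, compactness of $\mathbb Z_2$, and unique factorization in the Euclidean ring $\mathbb Z[(1+\sqrt{-7})/2]$.

## 2. The extended code

Let $C$ be a nearly-perfect covering code. Since $C$ is not perfect, $d\le 2R$ and $MV_R>2^n$. Hence $b\ge1$ by (1).

Append a parity bit to every word. From now on *codewords* are these even-weight vertices of the cube $\mathbb F_2^N$. They are at mutual distance at least $2\delta$. We write $x\sim y$ for adjacency and $e_i$ for the unit vectors.

Call a vertex *black* if its weight is congruent to $R$ modulo 2, and *white* otherwise. A vertex whose weight has the parity of $j$ is within distance $j$ of a codeword if and only if this is so after the last coordinate is deleted. This has two consequences.

- For black $y$, let $f(y)$ be the number of codewords that *cover* $y$, that is, lie within distance $R$ of it. Then $f(y)\ge1$ and $\sum_y(f(y)-1)=MV_R-2^n$.
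- Call a white vertex a *hole* if no codeword is within distance $R-1$ of it. The set $H$ of holes is nonempty, and $|H|\ge2^n-MV_{R-1}$, with equality only if $d\ge2R-1$.

For white $x$, let $F(x)$ be the number of codewords within distance $R+1$ of $x$. Let $X$ be the set of black vertices with $f\ge2$. The first lemma is the van Wee–Struik count, carried out in the extended cube.

**Lemma 1.** *We have $\delta=R$, $d\in\{2R-1,2R\}$ and $n\ge2R$. Each vertex of $X$ is covered by exactly two codewords, both at distance $R$, and is adjacent to exactly $N-2R$ holes. Each hole $x$ has $F(x)=a$ and exactly $b$ neighbours in $X$.*

*Proof.* For a hole $x$,
$$\sum_{y\sim x}(f(y)-1)=(R+1)F(x)-N\ge b, \tag{2}$$
because this number is nonnegative and congruent to $b$ modulo $R+1$.

Let $h(y)$ be the number of holes adjacent to $y\in X$, and put $\mu=N-R-\delta$. Suppose $h(y)>0$. Then every codeword $c$ covering $y$ is at distance exactly $R$, and $y+e_i$ is a hole precisely when $i$ lies in none of the sets $\operatorname{supp}(y+c)$. Any two of these $R$-sets have a union of size at least $R+\delta$, so $h(y)\le\mu$. By (2) some $y\in X$ has $h(y)>0$, so $\mu\ge1$. Therefore
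$$\mu(MV_R-2^n)\ \ge\ \sum_{y\in X}(f(y)-1)h(y)\ \ge\ b|H|\ \ge\ b(2^n-MV_{R-1}).$$

Equation (1) says that the two ends are equal. So $d\ge2R-1$, equality always holds in (2), and $h(y)=\mu$ for all $y\in X$. Codewords are now at least $2R$ apart, so the $R$-sets above are disjoint. Thus $N-f(y)R=N-R-\delta$ for $y\in X$. As $\delta\le R$, this forces $f(y)=2$ and $\delta=R$. The remaining claims follow from $\mu\geq 1$ and equality in (2). ∎

*Remark.* The proof works for any integer $\delta$ with $1\le\delta\le\lceil d/2\rceil$. Van Wee's original bound is the case $\delta=1$. So we also recover the result of [1] that no non-perfect code with $R\ge2$ attains that bound.

Equation (1) now reads
$$|X|=MV_R-2^n=\frac{bM}{N+b-2R}\binom nR. \tag{3}$$
When $b=R$ it simplifies to
$$M\left(V_R-\binom n{R-1}\right)=2^n. \tag{4}$$

Let $Y$ be the set of vertices at distance $R$ from the code that are not in $X$. Let $Z$ be the set of vertices at distance $R-1$ from the code. For $x\in Z$, let $k(x)=F(x)-1$, the number of codewords at distance $R+1$ from $x$. Each of these covers $R+1$ neighbours of $x$. The codeword nearest to $x$ covers all its neighbours, so these $k(x)$ sets of neighbours are disjoint, because $f\le2$. With Lemma 1 this gives the following table.

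| A vertex of | has these neighbours |
|---|---|
| $H$ | $b$ in $X$ and $N-b$ in $Y$ |
| $X$ | $2R$ in $Z$ and $N-2R$ in $H$ |
| $Y$ | $R$ in $Z$ and $N-R$ in $H$ |
| $Z$ | $N-R+1$ in $X\cup Y$, of which $(R+1)k(x)$ are in $X$ |

For $y\in Y$, let $\sigma(y)$ be the sum of $k(x)$ over the $R$ neighbours $x\in Z$ of $y$.

**Lemma 2.** *For every $y\in Y$,*
$$\sigma(y)\equiv-(N-R)(a-1)\pmod{R+2}.$$

*Proof.* By the table, $\sum_{x\sim y}F(x)=(N-R)a+R+\sigma(y)$. The codeword covering $y$ contributes $N$ to this sum. Each codeword at distance $R+2$ from $y$ contributes $R+2$, and the others contribute nothing. So the sum is congruent to $N$. ∎

Related counts modulo $R+2$ occur in pair-covering inequalities [11] and in [1, Section 6].

## 3. The case $b=1$, for every radius

**Proposition 3.** *If $R\ge2$ and $b=1$, then $C$ is equivalent to $A_R$ or $A_R'$.*

*Proof.* We first show that $k\le1$. Suppose $x\in Z$ has nearest codeword $c$, and two codewords $c_1,c_2$ at distance $R+1$. Choose neighbours $x+e_i$ and $x+e_j$ covered by $c_1$ and $c_2$ respectively. They are distinct vertices of $X$, and only $c$ covers both. A codeword within distance $R-1$ of $x'=x+e_i+e_j$ would cover both, but $c$ is at distance $R+1$ from $x'$. So $x'$ is a hole with two neighbours in $X$, contradicting $b=1$.

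Thus $0\le\sigma\le R$, and by Lemma 2, $\sigma$ has a constant value $s$ on $Y$. Let $Z_1=\{x\in Z:k(x)=1\}$. Counting edges around the cycle of sets $X,H,Y,Z_1$ gives
$$(N-2R)|X|=|H|,\qquad (N-1)|H|=(N-R)|Y|,$$
$$s|Y|=(N-2R)|Z_1|,\qquad (R+1)|Z_1|=2R|X|.$$
Hence
$$s=\frac{2R(N-R)}{(R+1)(N-1)}.$$
This integer lies strictly between 0 and 2, so it equals 1. That equation rearranges to $(R-1)(N-2R-1)=0$, so $n=2R$.

The bracket in (1) is now $V_R-\frac12\binom{2R}R=2^{n-1}$, so $M=2$. Since $d\in\{2R-1,2R\}$, the claim follows. ∎

Conversely, $A_R$ and $A'_R$ have covering radius $R$, are not perfect, and satisfy (1) by the same evaluation.

## 4. Radius two

By Proposition 3 we may assume $b=2$. Then $3\mid n$ and $n\ge6$, and (4) shows that $n^2-n+2$ is a power of 2.

**Lemma 4.** *If $n\ge6$, $3\mid n$ and $n^2-n+2=2^z$, then $n=6$.*

*Proof.* Reduction modulo 3 shows that $z$ is odd. Let $\omega=(1+\sqrt{-7})/2$. In $\mathbb Z[\omega]$ the units are $\pm1$, and $2=\omega\bar\omega$ is a product of two primes. Since $(n-\omega)(n-\bar\omega)=2^z$ and $2\nmid n-\omega$, the number $n-\omega$ is $\pm\omega^z$ or $\pm\bar\omega^z$.

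Write $2\omega^j=v_j+u_j\sqrt{-7}$. Then $u_z=\pm1$. The recurrence $u_{j+2}=u_{j+1}-2u_j$ gives
$$u_1,u_2,\ldots=1,\,1,\,-1,\,-3,\,-1,\,5,\,7,\,-3,\,-17,\,-11,\,23,\,45,\,-1,\ldots$$
From $u_2$ on, the terms alternate between $1$ and $-1$ modulo 4. So $u_z=-1$.

We claim that $u_{j+h}\ne u_j$ whenever $h$ is a positive multiple of 3. Let $7^\ell$ be the exact power of 7 dividing $h$. The binomial theorem gives
$$2^h=(1+7)^{h/3}\equiv1,\qquad(1+\sqrt{-7})^h\equiv1+h\sqrt{-7}\pmod{7^{\ell+1}},$$
using $\binom hi=\frac hi\binom{h-1}{i-1}$ and $7^{\lfloor i/2\rfloor}>i$ for $i\ge2$. Hence $u_{j+h}\equiv u_j+hv_j\pmod{7^{\ell+1}}$. Also $7\nmid v_j$, because $v_j^2+7u_j^2=2^{j+2}$. This proves the claim.

The indices $3,13,5$ have $u_j=-1$ and represent all classes modulo 3. So $z\in\{3,5,13\}$ and $n\in\{3,6,91\}$. Only $n=6$ meets the hypotheses. ∎

*Proof of (a).* We have $n=6$, so $M=4$ and $|X|=24$ by (4) and (3). The set $X$ is the disjoint union, over the pairs of codewords at distance 4, of their six midpoints. So four pairs are at distance 4, and the other two are at distance 6.

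These distances sum to 28. Each of the seven coordinates contributes at most 4 to the sum, so each coordinate splits the four words into two pairs. There are three such splits. If one occurs in $p$ coordinates, the two pairs it keeps together are each at distance $7-p$. So the splits have multiplicities $3,3,1$.

Deleting the parity coordinate leaves multiplicities $3,3,0$ or $3,2,1$. These determine $C$ up to equivalence, and give $E$ and $E'$.

Conversely, $E$ is the product of two repetition codes of length 3, so it has covering radius 2. The extensions of $E$ and $E'$ are equivalent, so $E'$ has covering radius 2 as well. Both have $d=3$ and satisfy (1). The four codes in (a) have different sets of distances, so they are inequivalent. ∎

## 5. Radius three

*Proof of (b).* By Proposition 3 it suffices to exclude $b=3$ and $b=2$.

If $b=3$, then $4\mid n$. So $1+n+\binom n3$ is odd and greater than 1. By (4) it divides $2^n$, which is impossible.

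Let $b=2$. Then $n=4m+1$, where $m=a-1\ge2$.

**Step 1: $5\nmid m(4m-1)$ and $n\ge101$.** Put $G=(n-3)V_3-2\binom n3$. Then $MG=2^n(n-3)$ by (3), and expanding gives
$$6G+24=(n-1)(n-2)(n^2-2n+3).$$
The odd part $g$ of $G$ divides $n-3$. Since $6G\equiv-12\pmod{n-3}$, we have $g\in\{1,3\}$. Writing $G=g2^{w+2}$, we obtain
$$m(4m-1)(8m^2+1)=3(g2^w+1). \tag{5}$$
The left side is at least 462, so $w\ge4$. Thus $m$ is odd, and modulo 16 equation (5) reads $9(4-m)\equiv3$. Hence $m\equiv9\pmod{16}$.

Suppose $g=3$. Then $3\mid n$, so $m\equiv2\pmod3$, and (5) gives $3\cdot2^w\equiv-1\pmod m$. This is impossible, because the Jacobi symbols are
$$\left(\tfrac{-1}m\right)=\left(\tfrac2m\right)=1,\qquad \left(\tfrac3m\right)=\left(\tfrac m3\right)=-1.$$
So $g=1$.

Suppose $w$ is even. Then $2^w+1$ has no prime factor congruent to 3 modulo 4. The number $4m-1$ has such a factor, which by (5) must be 3. But then $m\equiv 1\pmod 3$, so 3 also divides $8m^2+1$. Hence $3\mid2^w+1$, a contradiction.

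So $w$ is odd, and $5\nmid2^w+1$. By (5), $5\nmid m(4m-1)$. In particular $m\ne9$, so $m\ge25$ and $n\ge101$.

**Step 2: averaging.** By Lemma 2, $\sigma$ is congruent on $Y$ to
$$s=-m(4m-1)\equiv m(m+1)\pmod5.$$
The product $m(m+1)$ is always $0$, $1$ or $2$ modulo 5, so Step 1 gives $s\equiv1$ or $2$.

Counting edges between $X$ and $Z$ gives $4\sum_{x\in Z}k(x)=6|X|$. By (3) and $|Z|=M\binom N2$, the mean of $k$ on $Z$ is
$$\bar k=\frac{(n-1)(n-2)}{(n+1)(n-3)}<1. \tag{6}$$

Choose uniformly at random a codeword $c$ and a sequence of five distinct coordinates, which we label $1,\dots,5$. Each of the ten vertices $c+e_i+e_j+e_l$ lies in $X\cup Y$. It lies in $X$ with probability
$$\frac{2|X|}{M\binom N3}=\frac{4\bar k}{n-1}<\frac1{25}.$$
So with probability greater than $3/5$, all ten lie in $Y$.

In that event put $k_{ij}=k(c+e_i+e_j)$. All ten sums $\sigma_{ijl}=k_{ij}+k_{il}+k_{jl}$ are congruent to $s$ modulo 5. Therefore
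$$6k_{12}=2(\sigma_{123}+\sigma_{124}+\sigma_{125}+\sigma_{345})-\sum_{i=1}^2\ \sum_{3\le j<l\le5}\sigma_{ijl}\equiv2s\pmod5.$$
So $k_{12}\equiv2$ or $4\pmod 5$, and in particular $k_{12}\ge2$.

Since $c+e_1+e_2$ is uniformly distributed on $Z$, we get $\bar k>2\cdot\frac35>1$. This contradicts (6). ∎

## 6. Finiteness

**Lemma 5.** *Let $P\in\mathbb Z[x]$ be monic of degree $D\ge3$, and not a proper power in $\mathbb Z[x]$. For each $K$, there are only finitely many positive integers $n$ for which $P(n)$ is nonzero and $|P(n)|$ has odd part at most $K$.*

*Proof.* Suppose these integers form an infinite set $\mathcal N$.

First, $P$ is irreducible. Otherwise $P=P_1P_2$ with $P_1,P_2\in\mathbb Z[x]$ nonconstant and coprime, so $\gcd(P_1(n),P_2(n))$ is bounded. But along $\mathcal N$ both values grow and have bounded odd part, so they share arbitrarily large powers of 2.

By compactness, we may shrink $\mathcal N$ so that it converges in $\mathbb Z_2$ to some $\alpha$. Since $|P(n)|_2\le K/|P(n)|$, the limit $\alpha$ is a root of $P$. It is a simple root, so
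$$|n-\alpha|_2\le\Gamma n^{-D}\qquad(n\in\mathcal N). \tag{7}$$
Here and below, $\Gamma\geq 1$ denotes a constant depending only on $P$, $K$ and $\mathcal N$, which may increase from line to line.

Put $\eta=1/(10D)$. For a positive integer $t$, let $L=\lfloor(D/2+\eta)t\rfloor$. Write $A^{[j]}=A^{(j)}/j!$ for the divided derivatives of a polynomial $A$.

*Auxiliary polynomials.* There are $A,B\in\mathbb Z[x]$, not both zero, with degrees at most $L$ and coefficients at most $\Gamma^t$ in absolute value, such that
$$(x-\alpha)^t\mid A+\alpha B. \tag{8}$$
Indeed, expand the conditions $A^{[j]}(\alpha)+\alpha B^{[j]}(\alpha)=0$, for $0\le j<t$, in the basis $1,\alpha,\dots,\alpha^{D-1}$. They ask for the vanishing of $Dt$ linear forms, with integer coefficients bounded by $\Gamma^t$, in $2L+2>(D+2\eta)t$ unknowns. On $\{0,\dots,h\}^{2L+2}$ these forms take at most $(\Gamma^th)^{Dt}$ tuples of values. So two vectors give the same tuple once $h^{2\eta}\ge\Gamma^{Dt}$. Take their difference, for the least such $h$.

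*Nonvanishing.* Let $\Delta=AB'-A'B$. If $\Delta=0$, then $A$ and $B$ are rational multiples of one nonzero polynomial in $\mathbb Q[x]$. Since $\alpha$ is irrational, (8) makes that polynomial divisible by $P^t$. This is impossible, as $L<Dt$. So $\Delta\ne0$.

For every constant $v$,
$$\Delta=(A+vB)B'-(A+vB)'B. \tag{9}$$
Taking $v=\alpha$ shows that $P^{t-1}\mid\Delta$. So at any integer $u$, the polynomial $\Delta$ vanishes to order at most
$$2L-1-D(t-1)\le2\eta t+D-1.$$
By (9), for any integers $u,v$ there is therefore some $j\le2\eta t+D$ for which
$$I=A^{[j]}(u)+vB^{[j]}(u)$$
is a nonzero integer.

*Comparison of sizes.* Fix $u\in\mathcal N$ with $u\ge2$. Take $v\in\mathcal N$ large, and define $t$ by $u^t\le v<u^{t+1}$. Then $j<t$ and $|I|\le\Gamma^tu^{L+t+1}$. Also
$$I=(A+\alpha B)^{[j]}(u)+(v-\alpha)B^{[j]}(u).$$
By (8), the first term is divisible by $(u-\alpha)^{t-j}$ in $\mathbb Z_2$. So (7) gives $|I|_2\le\Gamma^tu^{-D(t-j)}$. Since $1-D/2+(2D+1)\eta<-1/4$, we obtain
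$$1\le|I|\,|I|_2\le\Gamma^tu^{L+t+1-D(t-j)}\le\Gamma^tu^{-t/4+D^2+1}.$$
Take $t$-th roots and let $v\to\infty$. This gives $u\le\Gamma^4$. So $\mathcal N$ is bounded, a contradiction. ∎

*Proof of (c).* Fix $R\ge3$ and $b\in\{1,\dots,R\}$. It suffices to bound $n$. Let $V(x)=\sum_{i=0}^R\binom xi$.

If $b=R$, put $P(x)=R!\left(V(x)-\binom x{R-1}\right)$. This is a monic integer polynomial of degree $R$. By (4), the odd part of $P(n)$ divides $R!$. Since $P(1)/P(0)=2$, the polynomial $P$ is not a proper power.

If $b<R$, put $r=2R-1-b\ge R$ and
$$P(x)=R!\left((x-r)V(x)-b\binom xR\right).$$
This is a monic integer polynomial of degree $R+1$. By (3), $MP(n)=R!\,(n-r)2^n$. So the odd part of $P(n)$ divides $R!\,(n-r)$. As $n-r$ divides $P(n)-P(r)$, this odd part also divides the constant $R!\,P(r)=-b\,R!^2\binom rR\neq0$.

For $j=0,1,2$ we have $P(j)=R!\,(j-r)2^j$. Hence
$$\frac{P(0)P(2)}{P(1)^2}=\frac{(r-1)^2-1}{(r-1)^2}.$$
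Two consecutive positive integers cannot both be $e$-th powers with $e\ge2$, so again $P$ is not a proper power.

In both cases Lemma 5 bounds $n$. ∎
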